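\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\HFh}{\widehat{\mathit{HF}}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\Int}{\operatorname{int}}

\title[Exotic embeddings and exceptional spheres]{Exotic codimension-1 submanifolds and exceptional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

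\begin{abstract}
Konno, Mukherjee and Taniguchi used Seiberg--Witten theory for families to find exotic codimension-1 submanifolds of small closed 4-manifolds that survive arbitrary stabilization. We give a short proof of their theorem without gauge theory, using the surgery triangle and the blow-up formula in Heegaard Floer homology. For half of their examples, the proof also removes a hypothesis on the mapping class group.
\end{abstract}

\maketitle

\section{Introduction}

Exotic phenomena in dimension four tend to be unstable. Exotic smooth structures and exotic diffeomorphisms of closed simply-connected 4-manifolds disappear after enough connected sums with $S^2\times S^2$. Konno, Mukherjee and Taniguchi \cite{KMT} discovered that embedded 3-manifolds behave differently, and the purpose of this paper is to give a simpler proof of their result. We begin with their terminology.

\begin{defn}\label{def:exotic}
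Two smooth embeddings $i_1,i_2\colon Y\to X$ of a 3-manifold in a 4-manifold are \emph{exotic} if
\begin{itemize}
\item[(i)] some topological ambient isotopy of $X$ carries $i_1$ to $i_2$,
\item[(ii)] no smooth ambient isotopy does so,
\item[(iii)] some diffeomorphism $f$ of $X$ satisfies $f\circ i_1=i_2$.
\end{itemize}
\emph{Exotic submanifolds} $Y_1,Y_2\subset X$ are defined in the same way, with images in place of maps.
\end{defn}

In the examples below $Y_1$ and $Y_2$ separate $X$, and $f$ matches the two sides of $Y_1$ with those of $Y_2$. Call a point of $X\setminus(Y_1\cup Y_2)$ \emph{admissible} if the side of $Y_1$ and the side of $Y_2$ that contain it are matched. Let $\tau$ be the concordance invariant of \cite{OS03}, and for $n>0$ put
\[
X_n=\begin{cases}\#_2\,S^2\times S^2 & \text{if $n$ is even,}\\
\#_3\,(\CP\#(-\CP)) & \text{if $n$ is odd.}\end{cases}
\]
The first theorem is \cite[Theorem 1.4]{KMT}, where the mapping class group is assumed trivial for every $n$.

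\begin{thm}\label{thm:sub}
Let $K\subset S^3$ be a knot with $\tau(K)\neq0$, let $n>0$, and let $Y=S^3_{\mathrm{sign}(\tau(K))/n}(K)$. Assume that $n$ is odd or that the mapping class group of $Y$ is trivial. Then $X_n$ contains exotic submanifolds $Y_1,Y_2$ diffeomorphic to $Y$. Moreover, for every connected smooth 4-manifold $M$:
\begin{itemize}
\item[(a)] they are not smoothly isotopic in $X_n\#M$, wherever $M$ is attached away from $Y_1\cup Y_2$;
\item[(b)] they are exotic in $X_n\#M$ if $M$ is attached at an admissible point, and there are such points on both sides.
\end{itemize}
\end{thm}

\begin{ex}
The right-handed trefoil gives exotic submanifolds diffeomorphic to $\Sigma(2,3,6n-1)$ in $\#_3(\CP\#(-\CP))$ for every odd $n$.
\end{ex}

Theorem~\ref{thm:sub} is proved together with its counterpart for embeddings, which is \cite[Theorem 1.7]{KMT}.

\begin{thm}\label{thm:emb}
Let $K\subset S^3$ be a knot with $\tau(K)\neq0$, let $n>0$, and let $Y=S^3_{\mathrm{sign}(\tau(K))/n}(K)$. Then there are exotic embeddings $i_1,i_2\colon Y\to X_n$. They satisfy \textup{(a)} and \textup{(b)} for every connected smooth 4-manifold $M$, in particular for $M=\#_m\,S^2\times S^2$ with any $m>0$.
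\end{thm}

\begin{rem}
Admissibility is implicit in \cite{KMT} and cannot be omitted. At any other point condition (i) fails, unless $M$ is a homotopy sphere; see Remark~\ref{rem:adm}.
\end{rem}

We construct the embeddings as in \cite{KMT}, by doubling a small handlebody. What changes is the proof that they are not smoothly isotopic. The original argument rests on the Fr\o yshov inequality for families \cite{KT}, which is proved with Seiberg--Witten Floer homotopy types. To reach $\tau$, it then passes through the equivalences with monopole Floer homology \cite{LM} and with Heegaard Floer homology \cite{KLT}, a comparison of absolute gradings, and results on correction terms \cite{HW,NW}.

None of these is used here. We observe that a smooth isotopy would produce an embedded sphere of square $-1$ in a certain homology class. A cobordism map with Novikov coefficients vanishes in the presence of this sphere, by the blow-up formula. The surgery triangle shows that the same map is non-zero when $\tau(K)>0$.

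\begin{rem}
Several of the ideas have precedents. Constraining exceptional spheres by their effect on 4-manifold invariants goes back to Friedman--Morgan \cite{FM}; see also Fintushel--Stern \cite{FS}. Cutting along the neighborhood of a surface of square zero is modelled on the mixed invariant for $b^+=1$ of Ozsv\'ath--Szab\'o \cite{OS04b} and on the perturbed invariants of Jabuka--Mark \cite{JM}, although we need not define either. Konno--Mallick--Taniguchi \cite{KMaT} found exotic embeddings of $\Sigma(2,3,7)$ in $\CP\#(-\CP)$ that survive stabilization, and observed that involutive Heegaard Floer theory also detects them. We know of no earlier proof of Theorems~\ref{thm:sub} and~\ref{thm:emb} other than that of \cite{KMT}.
\end{rem}

\section{Proofs of the theorems}

\subsection{Exceptional spheres}

For $n>0$, let $W_n$ be the 4-ball with 2-handles attached along $K$ with framing $0$ and along a meridian $\mu$ of $K$ with framing $-n$. Then $\partial W_n=S^3_{1/n}(K)$. The two handles give classes $a,b\in H_2(W_n)$ with
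\[
a^2=0,\qquad a\cdot b=1,\qquad b^2=-n.
\]
Everything will be deduced from the following statement.

\begin{thm}\label{thm:sphere}
Suppose $\tau(K)>0$. Let $Z=W_1\#k(-\CP)$ with $k\geq1$, and let $e_1,\dots,e_k$ be the exceptional classes. If $m\neq0$, then no smoothly embedded sphere in $Z$ represents $e_1+ma$.
\end{thm}

We use Heegaard Floer homology over the Novikov field $\Lambda$ of series $\sum_{x\in\R} n_xz^x$, $n_x\in\F$, perturbed by a closed 2-form $\omega$. Our reference is \cite[Section 3]{JZ}. Let $D$ be a cobordism from $N_0$ to $N_1$ with such a form, and let $\fS$ be a set of spin$^c$ structures on $D$, all restricting to $\ft_0$ and $\ft_1$ on the ends. There are maps
\[
F^\circ_{D,\fS}\colon \HF^\circ(N_0,\ft_0)\to \HF^\circ(N_1,\ft_1)
\]
in the hat and plus versions, and in the infinity version if $\fS$ is finite. They are defined up to a factor $z^x$, and $\doteq$ denotes equality up to such a factor. Up to isomorphism they depend on $\omega$ only through its cohomology class. We suppress $\omega$ and the basepoints, and regard a 4-manifold with connected boundary as a cobordism from $S^3$.

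Let $T\subset W_1$ be the union of the 4-ball and the handle along $K$. Put $N=\partial T=S^3_0(K)$ and $C=W_1\setminus\Int T$. Let $C^*$ be the punctured trace of $+1$-surgery on $K$ with its orientation reversed, a cobordism from $S^3_1(K)$ to $S^3$. We recall five standard facts.

\begin{enumerate}
\item[(F1)] \cite[Theorem 3.1, Proposition 3.2]{JZ}. If $D=D_1\cup D_2$ is a composite cobordism, then $F^\circ_{D_2,\fS_2}\circ F^\circ_{D_1,\fS_1}\doteq F^\circ_{D,\fS}$, where $\fS$ consists of the spin$^c$ structures that restrict into $\fS_1$ and $\fS_2$. Cobordism maps commute with $\HF^\infty\to\HF^+$ and with the exact sequence
\[
\cdots\to\HF^+\xrightarrow{\ \delta\ }\HFh\xrightarrow{\ \iota\ }\HF^+\xrightarrow{\ U\ }\HF^+\to\cdots.
\]
\item[(F2)] \cite[Lemma 3.4]{JZ}. If both ends of $D$ are homology spheres, then $F^\circ_{D,\fS}$ is the sum over $\fs\in\fS$ of the unperturbed maps, weighted by $z^{\langle c_1(\fs)\cup[\omega],[D]\rangle/2}$. On $(Y\times I)\#(-\CP)$, the unperturbed map is $U^{j(j+1)/2}$ when $c_1(\fs)$ evaluates to $2j+1$ on the exceptional sphere \cite[Theorem 3.7]{OS06}.
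\item[(F3)] \cite[Theorem 3.1]{AP}; compare \cite[Section 9]{OS04a}. Perturb $T$, $C$ and $C^*$ by the Poincar\'e dual of $\eta\times I$, where $\eta$ is a meridian of $K$. On $T$ and $C$ this is the unique class with $\omega(a)=1$. In the hat and plus versions, the maps summed over all spin$^c$ structures form an exact triangle
\[
\HF^\circ(S^3)\xrightarrow{F^\circ_T}\HF^\circ(N)\xrightarrow{F^\circ_C}\HF^\circ(S^3_1(K))\xrightarrow{F^\circ_{C^*}}\HF^\circ(S^3).
\]
\item[(F4)] \cite[Section 10.3]{OS04a}; see also \cite[Section 8]{JM}. For any closed oriented 3-manifold and any spin$^c$ structure, $\HF^\infty$ with totally twisted coefficients is $\F[U,U^{-1}]$. In particular, each class in $H_2\cong H^1$ acts on it as a power of $U$.
\item[(F5)] \cite[Theorem 1]{HR}, extending \cite[Theorem 1.1]{OS03}. Let $D$ be a cobordism from a homology sphere to $S^3$ whose unperturbed map $\Fh_{D,\fs}$ is non-zero. If $K\subset S^3$ bounds a smooth disk $\Delta\subset D$, then $2\tau(K)+|\langle c_1(\fs),\Delta\rangle|+\Delta^2\leq0$.
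\end{enumerate}

Two well-known consequences will be needed. Both use that $U$ is locally nilpotent on $\HF^+$, so that a power series in $U$ with non-zero constant term acts invertibly.

\begin{lem}\label{lem:vanish}
Let $D$ be a cobordism from $S^3$ to $N_1$ with $[\omega|_{N_1}]\neq0$. Then $F^+_{D,\fs}=0$ for every $\fs$.
\end{lem}

\begin{proof}
Choose $h\in H_2(N_1)$ with $x=\omega(h)\neq0$. In (F4) it acts as some $U^i$, and after changing the sign of $h$ we have $i\geq0$. By the universal coefficient spectral sequence, a power of $z^x+U^i$ annihilates the perturbed group $\HF^\infty(N_1,\fs|_{N_1})$. This element is invertible on $\HF^+$, so $\HF^\infty\to\HF^+$ is zero for $N_1$. For $S^3$ that map is onto, and the claim follows from (F1).
\end{proof}

\begin{lem}\label{lem:blowup}
Let $D$ be a cobordism ending at a homology sphere $Y$, and let $S\subset D$ be a sphere of square $-1$. Suppose $\fS$ is invariant under adding $\PD[S]$. Let $(D',\fS')$ be obtained by blowing down $S$. Then
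\[
F^+_{D,\fS}\doteq\Theta\circ F^+_{D',\fS'},
\]
where $\Theta=0$ if $\omega(S)=0$, and $\Theta$ is an automorphism of $\HF^+(Y)$ otherwise.
\end{lem}

\begin{proof}
Joining $S$ to $Y$ by an arc decomposes $D$ as $D'$ followed by $(Y\times I)\#(-\CP)$. The set $\fS$ consists of all extensions of elements of $\fS'$. By (F1) and (F2), the formula holds with $x=\omega(S)$ and
\[
\Theta=\sum_{j\in\Z}z^{jx}U^{j(j+1)/2}=\sum_{j\geq0}\bigl(z^{jx}+z^{-(j+1)x}\bigr)U^{j(j+1)/2}.
\]
In characteristic $2$ this is zero if $x=0$. Otherwise its constant term $1+z^{-x}$ is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Write $Z=T\cup_N C_k$ with $C_k=C\#k(-\CP)$. Suppose a sphere $S$ represents $e_1+ma$, so that $S^2=-1$ and $S\cdot a=0$. Choose $\omega$ on $Z$ with $\omega(a)=1$, $\omega(e_1)=-m$ and $\omega(e_j)=1$ for $j>1$. Then
\[
\omega(S)=0,\qquad\text{while}\qquad \omega(e_j)\neq0\ \text{ for all } j.
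\]

\emph{Step 1: the triangle.} In $C^*$, the knot $K$ bounds a disk of square $-1$, the core of the handle. Since $\tau(K)>0$, (F5) and (F2) give $\Fh_{C^*}=0$. By exactness there is a spin$^c$ structure $\fs$ on $T$ with
\begin{equation}\label{eq:nonzero}
\Fh_{T,\fs}(1)\neq0,
\end{equation}
where $1$ generates $\HFh(S^3)$. On the other hand, $F^+_T=0$ by Lemma~\ref{lem:vanish}, so $F^+_C$ is injective. Let $F^+_{C_k}$ be the map defined by all spin$^c$ structures extending $\fs|_N$. Applying Lemma~\ref{lem:blowup} to $e_1,\dots,e_k$ shows that
\begin{equation}\label{eq:inj}
F^+_{C_k}\ \text{ is injective on }\ \HF^+(N,\fs|_N).
\end{equation}

\emph{Step 2: a surface missing $S$.} Represent $a$ by a closed connected surface in $\Int T$ transverse to $S$. Since $S\cdot a=0$, we can remove the intersection points in pairs by tubing along disjoint arcs in $S$. The result is a surface $\Sigma$ in the class $a$, disjoint from $S$. Now $Z$ is obtained from $T$ by attaching 2-handles. In general position $S$ meets their cocores in finitely many points, so we may choose the arcs, and hence $\Sigma$, to miss the cocores. An ambient isotopy pushing away from the cocores and from $\partial Z$ then moves $\Sigma$ into $\Int T$. We move $S$ by the same isotopy.

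Let $A\cong\Sigma\times D^2$ be a tubular neighborhood of $\Sigma$ in $\Int T\setminus S$, and put $P=T\setminus\Int A$. Let $F^\circ_A$ and $F^\circ_P$ be the maps defined by the restrictions of $\fs$.

\emph{Step 3: the contradiction.} The cobordism $E=P\cup_N C_k$ contains $S$. Let $\fS$ be the set of spin$^c$ structures on $E$ extending $\fs|_P$. Since $S\cdot a=0$, the class $\PD[S]$ vanishes on $T$ and hence on $P$. Thus $\fS$ is invariant under adding $\PD[S]$, and (F1) and Lemma~\ref{lem:blowup} give
\[
F^+_{C_k}\circ F^+_P\doteq F^+_{E,\fS}=0 .
\]
By \eqref{eq:inj}, $F^+_P=0$.

As $\partial A$ contains a parallel copy of $\Sigma$, Lemma~\ref{lem:vanish} applies to $A$. Hence $\iota\Fh_A(1)\doteq F^+_A\iota(1)=0$, and so $\Fh_A(1)=\delta y$ for some $y\in\HF^+(\partial A)$. Restriction $H^2(T)\to H^2(A)$ is an isomorphism, so $\fs$ is the only spin$^c$ structure on $T$ extending $\fs|_A$. Therefore
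\[
\Fh_{T,\fs}(1)\doteq\Fh_P(\delta y)\doteq\delta F^+_P(y)=0,
\]
which contradicts \eqref{eq:nonzero}.
\end{proof}

\subsection{A non-smoothable isometry}

Fix $n>0$, and let $r$ be whichever of $n$ and $n+1$ is even. Attach $r-1$ further 2-handles to $W_r$ along meridians of $\mu$, each with framing $-1$. They give exceptional spheres, in classes $e_j$ with $e_j\cdot a=0$ and $e_j\cdot b=1$. Blowing down one of them raises the framing of $\mu$ by one and leaves $K$ unchanged. So the result is the manifold $Z$ of Theorem~\ref{thm:sphere} with $k=r-1$, with the same classes $a$ and $e_j$. Define $V\subset Z$ by
\[
V=\begin{cases}W_r=W_n & \text{if $n$ is even,}\\
W_r\cup(\text{the first new handle})\cong W_n\#(-\CP) & \text{if $n$ is odd.}\end{cases}
\]
In both cases $\partial V=S^3_{1/n}(K)$. Let $\varphi$ be the isometry of $H_2(V)$ that is $-1$ on the unimodular sublattice $H_2(W_r)$ and $+1$ on its orthogonal complement.

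\begin{cor}\label{cor:obstruction}
Suppose $\tau(K)>0$. Let $V'$ be $V$, or $V\#M$ for a connected smooth 4-manifold $M$. No diffeomorphism $g\colon V'\to V$ induces $\varphi$ on $H_2(V)$ and is the identity on $\partial V$. If $n$ is odd, this holds without the condition on $\partial V$.
\end{cor}

\begin{proof}
Given such a $g$, extend it by the identity to a diffeomorphism $V'\cup(Z\setminus V)\to Z$. On $H_2(Z)$ the extension acts by $-1$ on $H_2(W_r)$ and by $+1$ on the orthogonal complement, which contains $e_1-a$. So it sends $e_1=(e_1-a)+a$ to $e_1-2a$. Represent $e_1$ by an exceptional sphere missing the point where $M$ is attached. Its image is a sphere in $Z$ representing $e_1-2a$, contrary to Theorem~\ref{thm:sphere}. If $n$ is odd, the exceptional sphere lies in $V'$, so $g$ need not be extended.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:sub} and~\ref{thm:emb}}

The remaining argument follows \cite{KMT}. It uses three results from 4-manifold topology.

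\begin{enumerate}
\item[(T1)] \cite[Corollary 5.1.6]{GS}. The double of a 4-ball with $\ell$ 2-handles attached is $\#_\ell\,S^2\times S^2$ if the intersection form is even, and $\#_\ell(\CP\#(-\CP))$ otherwise.
\item[(T2)] \cite{Wall}. Every isometry of the intersection form of $X_n$ is induced by an orientation-preserving diffeomorphism.
\item[(T3)] For a compact simply-connected 4-manifold bounded by a homology sphere, every isometry of the intersection form is induced by a homeomorphism fixing the boundary pointwise, which is unique up to isotopy rel boundary. This combines work of Freedman, Boyer, Perron and Quinn; see \cite[Corollary C]{OP}.
\end{enumerate}

\begin{proof}[Proof of Theorems~\ref{thm:sub} and~\ref{thm:emb}]
Mirroring $K$ changes the sign of $\tau$ and only the orientation of $Y$, so assume $\tau(K)>0$. By (T1), $X_n=V_+\cup_YV_-$, where $V_\pm=\pm V$. By (T2), some diffeomorphism $f$ of $X_n$ induces $\varphi\oplus\varphi$ on $H_2(V_+)\oplus H_2(V_-)$. Let $i_1$ be the inclusion of $Y$, and put $i_2=f\circ i_1$ and $Y_j=i_j(Y)$.

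The sides $V_\pm$ and $f(V_\pm)$ carry the same subgroup of $H_2(X_n)$, and the intersection form is non-zero on it. So their interiors meet, and both sides contain admissible points. Form $X_n\#M$ at a ball $B$ disjoint from $Y_1\cup Y_2$. It suffices to prove (a) and (b), since $M=S^4$ gives the assertions about $X_n$.

\emph{Conditions \textup{(i)} and \textup{(iii)}.} Suppose $B\subset V_\epsilon\cap f(V_\epsilon)$ for a sign $\epsilon$. By the disk theorem, we may precompose $f$ with a diffeomorphism isotopic to the identity and supported in $\Int V_\epsilon$ so that $f|_B$ is the identity. This changes neither $i_2$ nor $f_*$. Extending $f$ by the identity over $M$ gives (iii).

Apply (T3) to copies of $V_+$ and $V_-$ shrunk so as to miss $Y_1$ and $B$. This gives a homeomorphism $h$ of $X_n$ with $h_*=f_*$ that fixes $Y_1$ and $B$ pointwise. By (T3) for $X_n\setminus\Int B$, the map $f\circ h^{-1}$ is topologically isotopic to the identity rel $B$. The isotopy extends by the identity over $M$, and $f\circ h^{-1}\circ i_1=i_2$. This gives (i), for the embeddings and therefore for their images.

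\emph{Condition \textup{(ii)}.} Now let $B$ be arbitrary. Suppose $G$ is a diffeomorphism of $X_n\#M$, isotopic to the identity, with $G(Y_1)=Y_2$. Choose the sign $\epsilon$ so that $f(V_\epsilon)$ does not contain $B$. Then $V'=G^{-1}(f(V_\epsilon))$ is a side of $Y_1$. As $G$ acts trivially on homology, $V'$ carries the subgroup $H_2(V_\epsilon)$, so it is $V_\epsilon$ or $V_\epsilon\#M$. The diffeomorphism
\[
g=f^{-1}\circ G\colon V'\to V_\epsilon
\]
induces $\varphi^{-1}=\varphi$ on $H_2(V)$.

If $G\circ i_1=i_2$, then $g$ is the identity on the boundary, contradicting Corollary~\ref{cor:obstruction}. This proves Theorem~\ref{thm:emb}.

If $n$ is odd, $g$ contradicts Corollary~\ref{cor:obstruction} whatever it does on the boundary. Finally, suppose the mapping class group of $Y$ is trivial. Since $g$ induces an isometry of a non-zero intersection form, it preserves orientation. So $g|_Y$ is isotopic to the identity, and after changing $g$ in a collar we again contradict Corollary~\ref{cor:obstruction}. This proves Theorem~\ref{thm:sub}.
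\end{proof}

\begin{rem}\label{rem:adm}
Suppose $M$ is attached at a point that is not admissible. Applied to a topological isotopy, the construction of $g$ gives a homeomorphism $V_\epsilon\#M\to V_\epsilon$. This forces $M$ to be a homotopy sphere.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AP} Y. Ai and T. Peters, \emph{The twisted Floer homology of torus bundles}, Algebr. Geom. Topol. \textbf{10} (2010), 679--695.

\bibitem{FS} R. Fintushel and R. Stern, \emph{Immersed spheres in 4-manifolds and the immersed Thom conjecture}, Turkish J. Math. \textbf{19} (1995), 145--157.

\bibitem{FM} R. Friedman and J. Morgan, \emph{On the diffeomorphism types of certain algebraic surfaces. I}, J. Differential Geom. \textbf{27} (1988), 297--369.

\bibitem{GS} R. Gompf and A. Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{HR} M. Hedden and K. Raoux, \emph{Knot Floer homology and relative adjunction inequalities}, Selecta Math. \textbf{29} (2023); arXiv:2009.05462.

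\bibitem{HW} J. Hom and Z. Wu, \emph{Four-ball genus bounds and a refinement of the Ozsv\'ath--Szab\'o tau invariant}, J. Symplectic Geom. \textbf{14} (2016), 305--323.

\bibitem{JM} S. Jabuka and T. Mark, \emph{Product formulae for Ozsv\'ath--Szab\'o four-manifold invariants}, Geom. Topol. \textbf{12} (2008), 1557--1651.

\bibitem{JZ} A. Juh\'asz and I. Zemke, \emph{Concordance surgery and the Ozsv\'ath--Szab\'o 4-manifold invariant}, J. Eur. Math. Soc. \textbf{25} (2023); arXiv:1804.06221.

\bibitem{KMaT} H. Konno, A. Mallick and M. Taniguchi, \emph{From diffeomorphisms to exotic phenomena in small 4-manifolds}, arXiv:2304.05997.

\bibitem{KMT} H. Konno, A. Mukherjee and M. Taniguchi, \emph{Exotic codimension-1 submanifolds in 4-manifolds and stabilizations}, arXiv:2210.05029.

\bibitem{KT} H. Konno and M. Taniguchi, \emph{The groups of diffeomorphisms and homeomorphisms of 4-manifolds with boundary}, Adv. Math. \textbf{409} (2022), Paper No. 108627.

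\bibitem{KLT} \c{C}. Kutluhan, Y.-J. Lee and C. H. Taubes, \emph{HF${}={}$HM, I--V}, Geom. Topol. \textbf{24} (2020).

\bibitem{LM} T. Lidman and C. Manolescu, \emph{The equivalence of two Seiberg--Witten Floer homologies}, Ast\'erisque \textbf{399} (2018).

\bibitem{NW} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015), 1--17.

\bibitem{OP} P. Orson and M. Powell, \emph{Mapping class groups of simply connected 4-manifolds with boundary}, J. Differential Geom. \textbf{131} (2025); arXiv:2207.05986.

\bibitem{OS03} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. \textbf{7} (2003), 615--639.

\bibitem{OS04a} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004), 1159--1245.

\bibitem{OS04b} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangle invariants and the topology of symplectic four-manifolds}, Duke Math. J. \textbf{121} (2004), 1--34.

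\bibitem{OS06} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006), 326--400.

\bibitem{Wall} C. T. C. Wall, \emph{Diffeomorphisms of 4-manifolds}, J. London Math. Soc. \textbf{39} (1964), 131--140.

\end{thebibliography}

\end{document}
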